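\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
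\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{Step #1}:}}

\title{\scshape Sharp local convergence of dynamic random graphs with vertex removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Dynamic Random Graph with Vertex Removal (DRGVR), each step adds a vertex with probability $p>1/2$ and otherwise deletes a uniformly chosen one. D\'iaz, Lichev and Lodewijks proved that, after $n$ steps, the marked ball of fixed radius $r$ around a typical vertex is approximated by a multi-type branching process, with a total variation error bounded by a negative power of $\log\log n$.

We determine this error up to constant factors, uniformly in the radius. For fixed $r$, its order is $1/n$ if $p<1$ and $(\log n)^r/n$ if $p=1$. In the supercritical regime, we locate the radius at which the approximation breaks down to within an additive constant, with or without marks. This radius is logarithmic in $n$ and has a $\log\log n$ correction exactly when $p=1$. We also express the critical parameter through a zero of a Bessel function, and show that the local convergence holds almost surely.
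\end{abstract}

\section{Introduction}

Many sparse random graphs look like a branching process when seen from a typical vertex; see~\cite{Hof} for an account of this theory. To use such an approximation on a finite graph, one needs to know how large the error is and how far from the root the approximation can be trusted.

For graphs with independent edges, polynomial error bounds are available, for example in the works of Stephan and Massouli\'e~\cite{SM} and of Sturm and Wemheuer~\cite{SW}. Less is known for graphs produced by a growth process. Berger, Borgs, Chayes and Saberi~\cite{BBCS} identified the local limit of preferential attachment graphs, and Garavaglia, Hazra, van der Hofstad and Ray~\cite{GHHR} extended their result to a wide class of models. For preferential attachment trees with additive fitness, Lo~\cite{Lo} bounded the error at a fixed radius by a negative power of $\log\log n$.

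Growing networks which also lose vertices were studied by Chung and Lu~\cite{CL} and by Cooper, Frieze and Vera~\cite{CFV}. This paper concerns the following model of this kind, due to D\'iaz, Lichev and Lodewijks~\cite{DLL}.

\begin{definition}[DRGVR,~\cite{DLL}]
Fix $\beta>0$ and $p=1/2+\eps$ with $\eps\in(0,1/2]$, and let $(\xi_n)_{n\ge1}$ be independent Bernoulli variables with mean $p$. Starting from the graph $G_0$ without vertices, obtain $G_n=(V_n,E_n)$ from $G_{n-1}$ as follows. If $\xi_n=1$, add a vertex with label $n$ and join it to each vertex of $V_{n-1}$ independently with probability $\min\{1,\beta/|V_{n-1}|\}$. If $\xi_n=0$ and $V_{n-1}\ne\emptyset$, delete a uniform vertex of $V_{n-1}$ and its edges. The \emph{mark} of $v\in V_n$ is $v/n$.
\end{definition}

The case $p=1$ is Dubins' model, whose critical parameter is $1/4$; see~\cite{Shepp,BJR}. For $p<1$, the vertex set and the edge probabilities are both random, and they depend on each other. The main theorem of~\cite{DLL} identifies the local limit of $G_n$, again with an error bounded by a negative power of $\log\log n$ at each fixed radius. We know of no better bound for this model. Our aim is to find the true order of the error at every radius.

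\paragraph{Notation.} We write $[n]=\{1,\ldots,n\}$, $x\vee y=\max\{x,y\}$, $x\wedge y=\min\{x,y\}$, $N_t=|V_t|$ and
\[
\alpha:=\frac{1-p}{2\eps},\qquad\text{so that}\qquad 1+\alpha=\frac p{2\eps}.
\]
For a pair $e=\{u,v\}$ of labels, we set $\bar e=u\vee v$. The letters $c,C$ stand for positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Unless stated otherwise, all constants, including those in $\cO(\cdot)$, depend only on $p$ and $\beta$. In particular, they do not depend on the radius.

\subsection{Balls, labels and local convergence}

As in~\cite{DLL}, the ball $B_r(G,v)$ is the graph rooted at $v$ formed by the vertices within distance $r$ of $v$ and the edges with an endpoint within distance $r-1$ of $v$. A rooted graph is \emph{labelled} if each vertex carries a positive integer, with repetitions allowed. We identify labelled rooted graphs which are isomorphic through a map preserving the root and the labels. The total variation distance between two laws $P,Q$ on a countable set is
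\[
\sup_{\cB}|P(\cB)-Q(\cB)|=\sum_F\big(Q(F)-P(F)\big)\vee0 .
\]
A sequence of graphs with marks in $[0,1]$ \emph{converges locally almost surely} to a random marked rooted graph if, with probability one and for every $r$, the empirical law of its marked balls of radius $r$ converges weakly to the law of the corresponding ball in the limit.

\subsection{Results}

On $(0,1]$, consider the probability measure, the kernel and the operator
\[
\mu(\dd x):=(1+\alpha)x^\alpha\,\dd x,\qquad \kappa(x,y):=\frac\beta{x\vee y},\qquad Tf(x):=\int\kappa(x,y)f(y)\,\mu(\dd y).
\]

\begin{definition}[Binomial birth-death tree,~\cite{DLL}]
The tree $\cT$ has a root $0$ whose type $a_0$ has law $\mu$. Independently for different vertices $u$, the types of the children of $u$ form a Poisson process with intensity $\kappa(a_u,y)\mu(\dd y)$. We write $\partial\cT_k$ for generation $k$, $\cT_k$ for the union of generations $0,\ldots,k$, and $\gamma:=\PP(|\cT|=\infty)$.
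\end{definition}

Let $\lambda$ be the norm of $T$ on $L^2(\mu)$. It is proportional to $\beta$, and we write $\lambda=\beta/\beta_c$. By~\cite[Theorem~1.5 and Section~6]{DLL}, after the change of variables $x\mapsto x^{1+\alpha}$, the number $\beta_c=\beta_c(p)$ is the threshold for the existence of a giant component in $G_n$.

Given $n$, assign to $u\in\cT$ the label $\ell_u:=\lceil na_u\rceil$. Let $k_0$ be a uniform vertex of $G_n$; if $V_n=\emptyset$, its balls take a cemetery value. We denote by
\[
\Delta^*_{n,r}\qquad\text{and}\qquad\Delta_{n,r}
\]
the total variation distances between $B_r(G_n,k_0)$ and $B_r(\cT,0)$ as labelled and as unlabelled rooted graphs, respectively. Both are non-decreasing in $r$, and $\Delta_{n,r}\le\Delta_{n,r}^*$.

Some rounding is needed here, since the marks of $G_n$ are rational while the types have a density. The proof of~\cite[Theorem~1.3]{DLL} couples the two balls so that they are isomorphic, with marks at most $(r+1)/n$ apart, outside an event of probability
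\begin{equation}\label{eq:old}
\cO\big((\log\log n)^{-\alpha-1/r}\big)\qquad\text{for fixed }r.
\end{equation}
An optimal coupling for $\Delta^*_{n,r}$ does the same with marks at most $1/n$ apart. Our main result expresses $\Delta^*_{n,r}$ through the \emph{energy}
\[
\cE_k:=\sum_{u,v\in\cT_k}\frac1{a_u\vee a_v},
\]
where the sum is over ordered pairs and includes the diagonal.

\begin{theorem}\label{thm:main}
Fix $\beta>0$ and $p\in(1/2,1]$. Uniformly in $n\ge2$ and $r\ge1$,
\begin{equation}\label{eq:main}
\Delta^*_{n,r}\asymp\E\Big[1\wedge\frac{\cE_{r-1}}n\Big].
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] If $p<1$, then, uniformly in $n\ge2$ and $r\ge1$,
\[
\Delta^*_{n,r}\asymp\psi(n,r):=
\begin{cases}
1/n&\text{if }\beta<\beta_c,\\
(r^3/n)\wedge n^{-1/4}&\text{if }\beta=\beta_c,\\
(\lambda^{2r}/n)\wedge1&\text{if }\beta>\beta_c.
\end{cases}
\]
\item[(ii)] If $p=1$, then $\Delta^*_{n,r}\asymp(\log n)^r/n$, with constants which also depend on $r$.
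\item[(iii)] For $r\ge2$, we have $\Delta_{n,r}\ge c/n$. If $p<1$ and $\beta\ne\beta_c$, then $\Delta_{n,r}\asymp\psi(n,r)$ uniformly in $n,r\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p<1$ and fixed $r\ge2$, the bound~\eqref{eq:old} is thus replaced by $\cO(1/n)$. By Part~(iii), this is optimal however the marks are treated. For $p<1$ and $\beta<\beta_c$, letting $r\to\infty$ shows that the whole component of $k_0$ is at distance of order $1/n$ from $\cT$.
\end{remark}

The parameter $\beta_c$ was bounded from both sides in~\cite[Proposition~1.8]{DLL}, where finding its value was left open. The next formula makes all the rates above explicit.

\begin{proposition}\label{prop:betac}
Let $p\in(1/2,1)$ and $\nu:=(2p-1)/(1-p)$, and let $j_{\nu-1}$ be the first positive zero of the Bessel function $J_{\nu-1}$. Then
\[
\beta_c(p)=\frac{j_{\nu-1}^2}{4\nu(\nu+1)}.
\]
\end{proposition}

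For example, $\beta_c(3/5)=\pi^2/12$. Next, we find the radius at which a supercritical graph stops looking like its local limit.

\begin{theorem}\label{thm:cutoff}
Fix $p\in(1/2,1]$ and $\beta>\beta_c$, and set
\[
r_n:=\frac{\log n}{2\log(\beta/\beta_c)}\quad\text{if }p<1,\qquad\qquad
r_n:=\frac{\log n+\frac32\log\log n}{2\log(4\beta)}\quad\text{if }p=1.
\]
Let $r=r(n)\ge1$. Then both $\Delta_{n,r}$ and $\Delta^*_{n,r}$ tend to $0$ if $r-r_n\to-\infty$, and both tend to $\gamma>0$ if $r-r_n\to+\infty$.
\end{theorem}

It is pointed out in~\cite{DLL} that the bound~\eqref{eq:old} gives local convergence only in distribution. Our last result gives the almost sure version.

\begin{theorem}\label{thm:as}
Fix $\beta>0$ and $p\in(1/2,1]$. For all $n\ge2$, $r\ge1$ and every function $f$ from labelled rooted graphs to $[0,1]$,
\begin{equation}\label{eq:variance}
\E\bigg[\Big(\frac1{N_n}\sum_{v\in V_n}f(B_r(G_n,v))-\E f(B_r(\cT,0))\Big)^2\bigg]\le C\Delta^*_{n,r},
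\end{equation}
where an empty average is $0$. Moreover, the marked graphs $(G_n)_{n\ge1}$ converge locally almost surely to $(\cT,0)$, marked by its types.
\end{theorem}

\paragraph{Main ideas of the proofs.} The number of vertices fluctuates on the scale $\sqrt n$, so replacing it by its typical value along an exploration costs an error of order $n^{-1/2}$. Instead, we compare the probabilities that the two balls equal a given labelled tree. Probabilities of fixed marked trees were computed asymptotically for preferential attachment in~\cite{GHHR}. Here we need the correct relative error for trees with up to $\sqrt n$ vertices. The key point is that total variation only requires a \emph{lower} bound on the probability in $G_n$. We plant the vertices of the tree by a change of measure and apply the inequality $\e^x\ge1+x$ to the resulting weight. The fluctuations then enter through their means, and their leading order cancels. What remains is bounded by the energy. The lower bounds on the distances come from repeated labels and from cycles.

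For $p<1$, the threshold in Theorem~\ref{thm:cutoff} is the familiar birthday scale at which the ball has about $\sqrt n$ vertices. For $p=1$, old vertices create cycles earlier. In logarithmic coordinates, $\cT$ is then a killed branching random walk, a viewpoint used in~\cite{DM,DLL,JMM}. The $\log\log n$ term comes from the classical factor $k^{-3/2}$ in the transition density of a random walk killed on leaving a half-line. We combine this factor with a moment estimate for additive martingales in the style of Biggins~\cite{Big}, carried out in a Hilbert space. The computation behind Proposition~\ref{prop:betac} is of the same kind as those of Bollob\'as, Janson and Riordan~\cite[Section~16]{BJR}, who treat kernels depending on $x\vee y$ and meet Bessel zeros in a dynamic model of Turova.

\paragraph{Organisation of the paper.} Section~\ref{sec:prelim} collects preliminary facts and proves Proposition~\ref{prop:betac}. Sections~\ref{sec:setup} and~\ref{sec:plant} compare the probabilities of a single forest, and Section~\ref{sec:sum} deduces Theorem~\ref{thm:main}. Theorems~\ref{thm:cutoff} and~\ref{thm:as} are proved in Sections~\ref{sec:cutoff} and~\ref{sec:as}.

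\section{Preliminaries}\label{sec:prelim}

\subsection{General probabilistic preliminaries}

The following two facts are standard, and we include their short proofs.

\begin{lemma}\label{lem:comp}
Let $(\cF_i)_{i\ge0}$ be a filtration, let $\cB_i\in\cF_i$ and set $b_i=\PP(\cB_i\mid\cF_{i-1})$ for $i\ge1$. Then
\[
\tfrac12\,\E\Big[1\wedge\sum_ib_i\Big]\le\PP\Big(\bigcup_i\cB_i\Big)\le2\,\E\Big[1\wedge\sum_ib_i\Big].
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the first $i$ for which $\cB_i$ occurs. Then $\PP(\sigma<\infty)=\E\sum_{i\le\sigma}b_i$. Now take expectations in
\[
1\wedge\sum_ib_i\le\ind_{\{\sigma<\infty\}}+\sum_{i\le\sigma}b_i
\qquad\text{and}\qquad
\ind_{\{\sigma<\infty\}}\le\ind_{\{\sum_ib_i>1\}}+\sum_i\ind_{\cB_i}\ind_{\{b_1+\dots+b_i\le1\}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $\Pi$ be a Poisson process with finite intensity $\zeta$, let $g$ take values in a separable Hilbert space, and let $s\in[1,2]$. If $b:=(\int\|g\|^s\dd\zeta)^{1/s}<\infty$, then $\E\|\sum_{y\in\Pi}g(y)-\int g\,\dd\zeta\|\le3b$.
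\end{lemma}

\begin{proof}
The centred sum of $g\ind_{\{\|g\|\le b\}}$ has second moment $\int\|g\|^2\ind_{\{\|g\|\le b\}}\dd\zeta\le b^2$. The centred sum of $g\ind_{\{\|g\|>b\}}$ has expected norm at most $2\int\|g\|\ind_{\{\|g\|>b\}}\dd\zeta\le2b$.
\end{proof}

\subsection{Preliminaries for the Binomial birth-death tree}

By induction and the symmetry of $\kappa$, for every $f\ge0$,
\begin{equation}\label{eq:many}
\E\sum_{u\in\partial\cT_k}f(a_u)=\int T^kf\,\dd\mu=\int f\,T^k1\,\dd\mu .
\end{equation}

\paragraph{The energy as a squared norm.} In the Hilbert space $\mathbb H=L^2((0,\infty),t^{-2}\dd t)$, the functions $e_x=\ind_{[x,\infty)}$ satisfy $\langle e_x,e_y\rangle=1/(x\vee y)$. For finite multisets $A,B$ of positive numbers, put
\[
H(A,B):=\sum_{u\in A}\sum_{v\in B}\frac1{u\vee v},\qquad H(A):=H(A,A)=\Big\|\sum_{u\in A}e_u\Big\|^2 .
\]
With $Z_k:=\sum_{u\in\partial\cT_k}e_{a_u}$, we have $\cE_k=\|Z_0+\dots+Z_k\|^2$.

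By Hardy's inequality, $Uf(t):=\int_0^{t\wedge1}f\,\dd\mu$ defines a bounded operator $U\colon L^2(\mu)\to\mathbb H$. Its adjoint is $U^*g(y)=\langle g,e_y\rangle$, so $T=\beta U^*U$. For $p=1$, the sharp constant in Hardy's inequality gives $\lambda=4\beta$. For every $p$, the self-adjoint operator $K:=\beta UU^*$ satisfies
\begin{equation}\label{eq:K}
\|K\|=\lambda,\qquad Ke_x=\int\kappa(x,y)e_y\,\mu(\dd y),\qquad\E[Z_k\mid Z_0,\ldots,Z_{k-1}]=KZ_{k-1}.
\end{equation}

\paragraph{A positive eigenfunction.} We now construct a function $\phi>0$ with $T\phi=\lambda\phi$. If $p=1$, we take $\phi(x)=x^{-1/2}(2+\log(1/x))$. Indeed,
\[
\frac1x\int_0^x\phi(y)\,\dd y+\int_x^1\frac{\phi(y)}y\,\dd y=\frac{8+2\log(1/x)}{\sqrt x}+\frac{2\log(1/x)}{\sqrt x}=4\phi(x).
\]
If $p<1$, the function $\phi$ is given in the next proof. It is bounded away from $0$ and $\infty$, and hence
\begin{equation}\label{eq:Tk}
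T^k1(x)\asymp\lambda^k\quad\text{uniformly in $k$ and $x$, when }p<1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:betac}]
We use the following identities, valid for every order (see~\cite{Wat}):
\[
(z^\nu J_\nu)'=z^\nu J_{\nu-1},\qquad(z^{-\nu}J_\nu)'=-z^{-\nu}J_{\nu+1},\qquad J_{\nu-1}+J_{\nu+1}=2\nu J_\nu/z.
\]
Write $j=j_{\nu-1}$, note that $\nu=1/\alpha$, and set $\phi(x)=z^{-\nu}J_\nu(z)$ with $z=jx^{\alpha/2}$. Since $J_{\nu-1}>0$ on $(0,j)$, the first identity shows that $\phi>0$ on $(0,1]$. Also, $\phi$ has a finite positive limit at $0$. In the variable $z$, we have $x=(z/j)^{2\nu}$ and $\mu(\dd x)=(2\nu+2)j^{-2\nu-2}z^{2\nu+1}\dd z$. Therefore
\begin{align*}
T\phi(x)&=\frac{\beta(2\nu+2)}{j^2}\Big(z^{-2\nu}\int_0^zt^{\nu+1}J_\nu(t)\,\dd t+\int_z^jt^{1-\nu}J_\nu(t)\,\dd t\Big)\\
&=\frac{\beta(2\nu+2)}{j^2}\,z^{1-\nu}\big(J_{\nu+1}(z)+J_{\nu-1}(z)\big)=\frac{4\beta\nu(\nu+1)}{j^2}\,\phi(x).
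\end{align*}
By Schur's test, the eigenvalue of a positive eigenfunction in $L^2(\mu)$ equals the norm of $T$.
\end{proof}

\paragraph{The additive martingale.} Suppose that $\lambda>1$. If $p=1$, fix $\tau\in(0,1/2)$ so small that $\lambda_\tau:=\lambda/(1-4\tau^2)<\lambda^{1+\tau}$. For $\theta=1/2+\tau$, direct integration gives $Tx^{-\theta}\le\frac\beta{\theta(1-\theta)}x^{-\theta}=\lambda_\tau x^{-\theta}$. By~\eqref{eq:many},
\begin{equation}\label{eq:theta}
\E\sum_{u\in\partial\cT_k}a_u^{-1/2-\tau}\le C\lambda_\tau^k\qquad\text{when }p=1.
\end{equation}

\begin{lemma}\label{lem:W}
Let $\lambda>1$. There are $s\in(1,2]$ and $\rho\in(0,1)$ such that, for all $k$,
\begin{equation}\label{eq:smoment}
\Big(\E\sum_{u\in\partial\cT_k}\phi(a_u)^s\Big)^{1/s}\le C(\rho\lambda)^k .
\end{equation}
The martingale $W_k:=\lambda^{-k}\sum_{u\in\partial\cT_k}\phi(a_u)$ converges almost surely and in $L^1$ to a limit $W$ with $\PP(W>0)=\gamma>0$.
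\end{lemma}

\begin{proof}
If $p<1$, then~\eqref{eq:smoment} holds with $s=2$ and $\rho=\lambda^{-1/2}$ by~\eqref{eq:Tk}. If $p=1$, take $s=1+\tau$ and use~\eqref{eq:theta} together with $\phi(x)^s\le Cx^{-1/2-\tau}$.

Given the earlier generations, the types in generation $k$ form a Poisson process. Lemma~\ref{lem:poisson} and Jensen's inequality thus give $\E|W_k-W_{k-1}|\le C\rho^k$. Hence $W_k$ converges as claimed and $\E W=\int\phi\,\dd\mu>0$. Since $\kappa\ge\beta$, the offspring of any vertex contains a Poisson process with intensity $\beta\mu$, whose points start independent copies of $\cT$. So, on $\{\partial\cT_k\ne\emptyset\}$, the probability of $\{W>0\}$ given generations $0,\ldots,k$ is at least $1-\e^{-\beta\PP(W>0)}>0$. By L\'evy's zero-one law, $W>0$ almost surely on survival. Clearly, $W=0$ on extinction.
\end{proof}

\section{Theorem~\ref{thm:main}: setting up the comparison}\label{sec:setup}

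We allow $m\in\{1,2\}$ roots, since two are needed for Theorem~\ref{thm:as}. A \emph{proper forest} $F$ is a sequence of $m$ vertex-disjoint rooted trees of height at most $r$ with vertices in $[n]$. We write $A$ for its vertex set, $E(F)$ for its edge set, and $I\subseteq A$ for the set of its vertices at depth less than $r$. Set
\[
H_F:=H(A)\quad\text{if }p<1,\qquad\qquad H_F:=H(I,A)\quad\text{if }p=1.
\]
Let $P(F)$ be the probability that the labelled balls of radius $r$ around $m$ independent uniform vertices of $G_n$ are the trees of $F$. Let $Q(F)$ be the same probability for the roots of $m$ independent copies of $\cT$.

\begin{proposition}\label{prop:key}
Let $F$ be a proper forest.
\begin{enumerate}
\item[(i)] If $p=1$, then $(1-CH_F)Q(F)\le P(F)\le\e^{CH_F}Q(F)$.
\item[(ii)] If $p<1$ and $\min A\ge(\log n)^2$, then $P(F)\ge(1-CH_F)Q(F)$.
\end{enumerate}
\end{proposition}

The lower bounds are void when $H_F\ge1/C$. In proving them, we may therefore assume that $H_F$ is smaller than any given constant. Since $H_F\ge1/n$, we may then also assume that $n$ is large.

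The mean number of children of a vertex of type $x$ is
\[
\Lambda(x):=T1(x)=\beta x^\alpha+\beta(1+\alpha)\int_x^1y^{\alpha-1}\dd y .
\]
By the next lemma, it suffices to prove Proposition~\ref{prop:key} with $Q(F)$ replaced by
\[
w(F):=(2\eps n)^{-m}\prod_{u\in A}p\Big(\frac un\Big)^\alpha\prod_{e\in E(F)}\frac\beta{2\eps\bar e}\prod_{u\in I}\e^{-\Lambda(u/n)}.
\]

\begin{lemma}
For every proper forest, $Q(F)=\e^{\cO(H_F)}w(F)$.
\end{lemma}

\begin{proof}
The intervals $((u-1)/n,u/n]$, $u\in A$, are disjoint. Integrating over $x_u$ in these intervals, we get
\[
Q(F)=\int\prod_{\{u,v\}\in E(F)}\kappa(x_u,x_v)\prod_{u\in I}\e^{-\Lambda(x_u)}\prod_{u\in A}\mu(\dd x_u).
\]
Since $\bar e\ge2$, the factor of an edge $e$ equals $(\beta n/\bar e)\e^{\cO(1/\bar e)}$, and $\sum_{e\in E(F)}1/\bar e\le H(I,A)$. After this replacement the integral factorises. As $-\beta/x\le\Lambda'(x)\le0$, the factor of $u\in I$ is $\frac{1+\alpha}n(u/n)^\alpha\e^{-\Lambda(u/n)}$ times a number between $\int_{u-1}^u(t/u)^{\alpha+\beta}\dd t\ge\e^{-C/u}$ and $1$. Likewise, the factor of $u\in A\setminus I$ is $\frac{1+\alpha}n(u/n)^\alpha\e^{\cO(1/u)}$, with no error when $p=1$. The claim follows from $1+\alpha=p/(2\eps)$ and $|E(F)|=|A|-m$.
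\end{proof}

Given the vertex process $(V_t)_{t\le n}$, the pairs $e\subseteq V_n$ are edges of $G_n$ independently, with probabilities $\pi_e:=1\wedge(\beta/N_{\bar e-1})$. Let $\cN$ be the set of pairs in $V_n$ which meet $I$ and do not belong to $E(F)$. Then
\begin{equation}\label{eq:PF}
P(F)=\E\Big[\ind_{\{A\subseteq V_n\}}N_n^{-m}\prod_{e\in E(F)}\pi_e\prod_{e\in\cN}(1-\pi_e)\Big].
\end{equation}
We also record that
\begin{equation}\label{eq:squares}
\sum_{e\in\cN}\bar e^{\,-2}\le\sum_{u\in I}\sum_{v\ge1}(u\vee v)^{-2}\le\sum_{u\in I}\frac2u\le2H_F .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key}(i)]
Here $V_t=[t]$ and $\Lambda(x)=\beta(1+\log(1/x))$. We have
\[
\sum_{e\in\cN}\frac\beta{\bar e}=\sum_{u\in I}\sum_{v\in[n]}\frac\beta{u\vee v}+\cO(H_F)=\sum_{u\in I}\Lambda(u/n)+\cO(H_F),
\]
because the first two sums differ only in terms with $v\in A$. The upper bound follows from~\eqref{eq:PF}, since $\pi_e\le(\beta/\bar e)\e^{2/\bar e}$ and $1-\pi_e\le\e^{-\beta/\bar e}$. For the lower bound, every pair meeting $I$ has $\bar e\ge1/H_F$, which we may assume to be large. Hence $\pi_e\ge\beta/\bar e$ and $1-\pi_e\ge\exp(-\beta/\bar e-C/\bar e^{\,2})$, and~\eqref{eq:squares} completes the proof.
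\end{proof}

\section{Planting the forest: proof of Proposition~\ref{prop:key}(ii)}\label{sec:plant}

In this section, $p<1$, $n$ is large, $t_0:=\min A\ge(\log n)^2$ and $H:=H(A)\le1$. Define
\[
A(t):=|A\cap[1,t]|,\qquad h(t):=\sum_{v\in A}\frac1{t\vee v}.
\]
The function $h$ is non-increasing and $\sum_{u\in A}h(u)=H$. The Cauchy--Schwarz inequality in $\mathbb H$ gives $h(t)^2\le H/t$. Using also that $\sum_{j\ge k}j^{-2}\le2/k$, we get, for all integers $t\ge t_0$,
\begin{equation}\label{eq:h}
\frac1t\le\frac{A(t)}t\le h(t)\le\frac1{\sqrt t},\qquad
\sum_{j>t}\frac{A(j)}{j^2}\le2h(t),\qquad
\sum_{j\ge1}\frac{A(j)^2}{j^2}\le2H .
\end{equation}

\subsection{The planted vertex process}

Let $\tP$ be the law of the following vertex process. We set $\xi_t=1$ for $t\in A$, while the other $\xi_t$ remain independent Bernoulli variables with mean $p$. When $\xi_t=1$, the vertex $t$ is added. When $\xi_t=0$, a uniform vertex of $V_{t-1}\setminus A$ is deleted, if there is one. Thus $A\subseteq V_n$ under $\tP$.

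Let $S_t$ be the sum of $2\xi_j-1$ over $j\in[t]\setminus A$. Then $N_t=A(t)+S_t-\min_{0\le j\le t}S_j$, and the last minimum is at most $-k$ with probability at most $((1-p)/p)^k$. Since $A(t)^2\le t$ by~\eqref{eq:h}, for $t_0\le t\le n+1$ we have
\begin{equation}\label{eq:N}
\tE N_{t-1}=2\eps t+\cO(A(t)),\qquad\tE(N_{t-1}-2\eps t)^2=\cO(t).
\end{equation}
Define $\cG:=\{N_{t-1}\ge\eps t\text{ for all }t_0\le t\le n+1\}$. We have $N_t\ge A(t)+S_t$, and the right-hand side has mean at least $2\eps t$. Hoeffding's inequality and a union bound give
\begin{equation}\label{eq:G}
\tP(\cG^c)\le C\e^{-ct_0}\le n^{-10}.
\end{equation}
On $\cG$, we have $A(t)\le\sqrt t\le N_{t-1}/2$ for $t_0\le t\le n$. In particular, $V_{t-1}\setminus A\ne\emptyset$ at these times.

For $t_0\le t\le n$, set
\[
R_t:=\frac{2\eps t}{N_{t-1}\vee\eps t}\in(0,2],\qquad
Y_t:=\sum_{j=t+1}^n\frac{(1-\xi_j)R_j}{2\eps j},\qquad
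y_t:=\alpha\log\frac nt .
\]
On $\cG$, we have $R_t/(2\eps t)=1/N_{t-1}$.

\begin{lemma}\label{lem:RY}
For $t_0\le t\le n$, the following hold.
\begin{enumerate}
\item[(i)] $\tE[R_t-1]=\cO(A(t)/t)$ and $\tE(R_t-1)^2=\cO(1/t)$.
\item[(ii)] $\tE[Y_t-y_t]=\cO(h(t))$ and $\tE(Y_t-y_t)^2=\cO(1/t)$.
\item[(iii)] $\tE\e^{-Y_t}\le(t/n)^\alpha+Ch(t)$. If $t\notin A$, then $\tE[\xi_tR_t\e^{-Y_t}]\le p(t/n)^\alpha(1+Ch(t))+C/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z\mapsto1/(z\vee\frac12)$ is Lipschitz and equals $1-(z-1)+\cO((z-1)^2)$ uniformly on $[0,\infty)$. Part~(i) thus follows from~\eqref{eq:N}.

For Part~(ii), with all sums over $j\in\{t+1,\ldots,n\}\setminus A$, write
\[
Y_t-y_t=\sum_j\frac{(p-\xi_j)R_j}{2\eps j}+\sum_j\frac{\alpha(R_j-1)}j+\Big(\sum_j\frac\alpha j-y_t\Big).
\]
The first sum consists of martingale differences, so it has mean $0$ and second moment $\cO(1/t)$. By Part~(i) and~\eqref{eq:h}, the second has mean $\cO(h(t))$ and $L^2$-norm $\cO(\sum_{j>t}j^{-3/2})=\cO(t^{-1/2})$. The last term is deterministic and is $\cO(h(t))$. Since $h(t)^2\le1/t$, Part~(ii) follows.

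For Part~(iii), both $Y_t$ and $y_t$ are non-negative, so Taylor's formula gives
\begin{equation}\label{eq:taylor}
\e^{-Y_t}\le(t/n)^\alpha\big(1-(Y_t-y_t)\big)+\tfrac12(Y_t-y_t)^2 .
\end{equation}
This proves the first claim. Now let $t\notin A$. As $\xi_t$ is independent of $R_t$, we have $\tE[\xi_tR_t]=p+\cO(h(t))$. Changing $\xi_t$ alone changes every later $N_j$ by at most $2$. It therefore changes $R_j$ by $\cO(1/j)$ and $Y_t$ by $\cO(1/t)$. By the Cauchy--Schwarz inequality and then this observation,
\[
\tE[\xi_tR_t(Y_t-y_t)]=\tE[\xi_t(Y_t-y_t)]+\cO(1/t)=p\,\tE[Y_t-y_t]+\cO(1/t)=\cO(h(t)).
\]
It remains to multiply~\eqref{eq:taylor} by $\xi_tR_t\in[0,2]$ and take expectations.
\end{proof}

Next, we bound the expected degree of a planted vertex.

\begin{lemma}\label{lem:D}
For $u\in A$, the variable $D_u:=\sum_{v\in V_n\setminus\{u\}}\beta/N_{(u\vee v)-1}$ satisfies $\tE[\ind_\cG D_u]\le\Lambda(u/n)+Ch(u)$.
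\end{lemma}

\begin{proof}
Condition on $\xi=(\xi_t)_{t\le n}$, which determines $(N_t)_{t\le n}$, and suppose that $\cG$ holds. For $t\ge t_0$, a vertex of $V_t\setminus A$ is still present at time $n$ with probability
\[
\prod_{t<j\le n,\ \xi_j=0}\Big(1-\frac1{N_{j-1}-A(j)}\Big)\le\e^{-Y_t}.
\]
The vertices $v\in A$ contribute at most $\beta h(u)/\eps$ to $D_u$. The other contributing vertices $v<u$ belong to $V_u\setminus A$, which has at most $N_{u-1}$ elements. Hence
\[
\ind_\cG\,\tE[D_u\mid\xi]\le Ch(u)+\beta\e^{-Y_u}+\sum_{u<v\le n,\ v\notin A}\frac{\beta\,\xi_vR_v\e^{-Y_v}}{2\eps v}.
\]
By Lemma~\ref{lem:RY}(iii) and the monotonicity of $h$,
\[
\tE[\ind_\cG D_u]\le Ch(u)+\beta\Big(\frac un\Big)^\alpha+(1+Ch(u))\,\beta(1+\alpha)\sum_{v=u+1}^n\frac{v^{\alpha-1}}{n^\alpha}.
\]
The last sum is at most $\int_{u/n}^1y^{\alpha-1}\dd y+1/n$. This is bounded because $\alpha>0$, and the lemma follows.
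\end{proof}

\subsection{The change of measure}

\begin{proof}[Proof of Proposition~\ref{prop:key}(ii)]
Consider a trajectory of the planted process on which $\cG$ holds. The ratio of its probabilities under $\PP$ and under $\tP$ is
\[
p^{|A|}\prod_{t_0<t\le n,\ \xi_t=0}\Big(1-\frac{A(t)}{N_{t-1}}\Big)\ge p^{|A|}\exp\Big(-\sum_{u\in A}Y_u-CH\Big).
\]
Here we used $\log(1-x)\ge-x-x^2$ on $[0,1/2]$ and the last bound in~\eqref{eq:h}. On $\cG$, every pair $e$ meeting $A$ has $\pi_e=\beta/N_{\bar e-1}\le\beta/(\eps\bar e)\le1/2$. The same inequality and~\eqref{eq:squares} give
\[
\prod_{e\in\cN}(1-\pi_e)\ge\exp\Big(-\sum_{u\in I}D_u-CH\Big).
\]
We insert these bounds in~\eqref{eq:PF} and treat the remaining factors with $1/z\ge\e^{1-z}$. This yields
\[
P(F)\ge w(F)\,\e^{-CH}\,\tE\big[\ind_\cG\,\e^{X_1+X_2+X_3}\big]\ge w(F)\,\e^{-CH}\,\tE\big[\ind_\cG(1+X_1+X_2+X_3)\big],
\]
where
\[
X_1=\sum_{u\in A}(y_u-Y_u),\quad
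X_2=m\Big(1-\frac{N_n}{2\eps n}\Big)+\sum_{e\in E(F)}\Big(1-\frac{N_{\bar e-1}}{2\eps\bar e}\Big),\quad
X_3=\sum_{u\in I}\big(\Lambda(u/n)-D_u\big).
\]
Lemma~\ref{lem:RY}(ii) gives $\tE X_1=\cO(H)$. By~\eqref{eq:N} and~\eqref{eq:h},
\[
|\tE X_2|\le\frac{C|A|}n+C\sum_{e\in E(F)}h(\bar e)\le CH.
\]
Indeed, $h(\bar e)\le h(u)$ for the endpoint $u$ of $e$ further from the root, and these endpoints are distinct. Since $|X_1|+|X_2|\le Cn^2$ always, inserting $\ind_\cG$ changes these two means by $\cO(n^{-8})=\cO(H)$, by~\eqref{eq:G}. Finally, $\Lambda$ is bounded, so Lemma~\ref{lem:D} and~\eqref{eq:G} give $\tE[\ind_\cG X_3]\ge-CH$. Altogether, $P(F)\ge(1-CH)w(F)$.
\end{proof}

\section{Summing over forests: proof of Theorem~\ref{thm:main}}\label{sec:sum}

\subsection{Bounds in terms of the energy}

Take $m\in\{1,2\}$ independent copies of $\cT$, and list their vertices at depth less than $r$ as $u_1,u_2,\ldots$ in breadth-first order. The roots are revealed at step $0$, and the children of $u_i$, with their types, are revealed at step $i$. Let $(\cF_i)_{i\ge0}$ be the corresponding filtration. Given $a_u$, the numbers of children of $u$ with label $j\in[n]$ are independent Poisson variables, whose means $\theta_{u,j}$ satisfy
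\begin{equation}\label{eq:cell}
\theta_{u,j}\ge\frac{\beta(j/n)^\alpha}{\ell_u\vee j},\qquad\text{and}\qquad\theta_{u,j}\le\frac C{\ell_u\vee j}\quad\text{if }\ell_u\ge2 .
\end{equation}
Let $\Delta^{(m)}_{n,r}$ be the total variation distance between the two $m$-tuples of labelled balls from Section~\ref{sec:setup}, so that $\Delta^{(1)}_{n,r}=\Delta^*_{n,r}$.

\begin{lemma}\label{lem:upper}
For $m\in\{1,2\}$, we have $\Delta^{(m)}_{n,r}\le C\,\E[1\wedge(\cE_{r-1}/n)]$.
\end{lemma}

\begin{proof}
Let $A$ and $I$ now be the random multisets of labels at depth at most $r$ and less than $r$ in the $m$ trees, and define $H_F$ from them as before. Call a label \emph{small} if $p<1$ and the label is less than $(\log n)^2$. The set of types with a small label has $\mu$-measure $\cO(1/n)$. By Proposition~\ref{prop:key},
\begin{equation}\label{eq:tv}
\Delta^{(m)}_{n,r}\le\PP(A\text{ contains a small or a repeated label})+C\,\E[1\wedge H_F].
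\end{equation}

\step{1} Small and repeated labels. The roots produce one with probability $\cO(1/n)$. Let $\cB_i$ be the event that $u_i$ exists and has a child whose label is small, or is shared with a sibling or with a vertex revealed earlier. Let $u=u_i$ and suppose that $\ell_u\ge2$. Given $\cF_{i-1}$, the first possibility has probability at most $C/(na_u)\le C/\ell_u$, and the second at most $\sum_j\theta_{u,j}^2\le C/\ell_u$. Using~\eqref{eq:cell} for the third, we obtain
\[
\PP(\cB_i\mid\cF_{i-1})\le C\sum_{v\in A}\frac1{\ell_u\vee v}.
\]
This is trivially true when $\ell_u=1$. The sum of these bounds over $i$ is $CH(I,A)\le CH_F$. By Lemma~\ref{lem:comp} and $H_F\ge1/n$, the right-hand side of~\eqref{eq:tv} is at most $C\,\E[1\wedge H_F]$.

\step{2} Removing the last generation. Let $Z_k$ be summed over the $m$ trees, put $Z=Z_0+\dots+Z_{r-1}$, and let $\E'$ denote expectation given the generations before $r$. Note that $\ell_u\ge na_u$ and $\|Z_{r-1}\|\le\|Z\|$. If $p=1$, then $nH_F\le\langle Z,Z+Z_r\rangle$, and~\eqref{eq:K} gives $n\E'H_F\le(1+\lambda)\|Z\|^2$. If $p<1$, then $nH_F\le2\|Z\|^2+2\|Z_r\|^2$. Since $\int y^{-1}\mu(\dd y)<\infty$,
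\[
\E'\|Z_r\|^2=\|KZ_{r-1}\|^2+\sum_u\int\frac{\kappa(a_u,y)}y\,\mu(\dd y)\le\lambda^2\|Z\|^2+C\sum_u\frac1{a_u}\le C\|Z\|^2,
\]
where $u$ ranges over generation $r-1$. In both cases, $\E[1\wedge H_F]\le C\,\E[1\wedge(\|Z\|^2/n)]$. For $m=1$, we have $\|Z\|^2=\cE_{r-1}$. For $m=2$, $\|Z\|^2$ is at most twice the sum of the two energies.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\displaystyle\Delta^*_{n,r}\ge c\,\E\Big[1\wedge\sum_{u,v\in\cT_{r-1}}\frac{(a_ua_v)^\alpha}{\ell_u\vee\ell_v}\Big]$.
\end{lemma}

\begin{proof}
Let $m=1$, and let $\cB_i$ be the event that $u_i$ exists and two vertices revealed by the end of step $i$ share a label. Labels in $G_n$ are distinct, so $\Delta^*_{n,r}\ge\PP(\bigcup_i\cB_i)$. Suppose that $u_i$ exists. If a label was repeated before step $i$, then $\PP(\cB_i\mid\cF_{i-1})=1$. Otherwise, by~\eqref{eq:cell}, the number of children of $u_i$ with a label in $\{\ell_{u_1},\ldots,\ell_{u_i}\}$ is Poisson with mean at least $\beta s_i$, where $s_i=\sum_{j\le i}a_{u_j}^\alpha/(\ell_{u_i}\vee\ell_{u_j})$. In both cases, $\PP(\cB_i\mid\cF_{i-1})\ge c(1\wedge s_i)$. Since $\sum_is_i$ is at least half of the sum in the statement, Lemma~\ref{lem:comp} concludes the proof.
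\end{proof}

\subsection{Moments of the tree}

\begin{lemma}\label{lem:moments}
Let $p<1$, let $f\in L^2(\mu)$ be positive, and set $\Sigma_r:=\sum_{u\in\cT_{r-1}}f(a_u)$. Then $\E[1\wedge(\Sigma_r^2/n)]\le C\psi(n,r)$. If $f\le1$, then also $\E[1\wedge(\Sigma_r^2/n)]\ge c\psi(n,r)$. The constants may depend on $f$.
\end{lemma}

\begin{proof}
Let $g_{i,r}(x)=\E[\Sigma_r^i\mid a_0=x]$ and $g_{i,0}=0$. Given $a_0$, the variable $\Sigma_r-f(a_0)$ is compound Poisson with $i$-th cumulant $Tg_{i,r-1}(a_0)$. Hence
\begin{equation}\label{eq:rec}
g_{1,r}=f+Tg_{1,r-1},\qquad g_{2,r}=g_{1,r}^2+Tg_{2,r-1},\qquad g_{3,r}\le3g_{1,r}g_{2,r}+Tg_{3,r-1}.
\end{equation}
Put $s_r=1+\lambda+\dots+\lambda^{r-1}$. Then $\|g_{1,r}\|_2\le s_r\|f\|_2$ and $\int\phi g_{1,r}\,\dd\mu=s_r\int\phi f\,\dd\mu$, so $\|g_{1,r}\|_2\asymp s_r$. By~\eqref{eq:Tk},
\[
\E\Sigma_r^2=\sum_{k=0}^{r-1}\int g_{1,r-k}^2\,T^k1\,\dd\mu\asymp\sum_{k=0}^{r-1}\lambda^ks_{r-k}^2 .
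\]
This is of order $1$, $r^3$ and $\lambda^{2r}$ when $\lambda<1$, $\lambda=1$ and $\lambda>1$, respectively. The upper bound follows, except for the term $n^{-1/4}$ at $\lambda=1$.

For this term, fix $t>0$ and let $g(x)=1-\E[\e^{-\Sigma_\infty/t}\mid a_0=x]$. Then $1-g=\exp(-f/t-Tg)$, so $g+g^2/2\le f/t+Tg$. Integrating against $\phi\,\dd\mu$ and using $T\phi=\phi$, we get $\int g^2\dd\mu\le C/t$. Thus $\PP(\Sigma_\infty>t)\le C\int g\,\dd\mu\le Ct^{-1/2}$, and
\[
\E[1\wedge(\Sigma_\infty^2/n)]=\frac2n\int_0^{\sqrt n}t\,\PP(\Sigma_\infty>t)\,\dd t\le Cn^{-1/4}.
\]

Now let $f\le1$. The lower bound is trivial for bounded $n$, so let $n$ be large. By~\eqref{eq:Tk}, we may iterate~\eqref{eq:rec} in the supremum norm. In the three regimes, this bounds $g_{2,r}$ by $C$, $Cr^3$ and $C\lambda^{2r}$, and then $g_{3,r}$ by $C$, $Cr^5$ and $C\lambda^{3r}$. Since $1\wedge x^2\ge x^2-x^3$ for $x\ge0$,
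\[
\E[1\wedge(\Sigma_r^2/n)]\ge\frac{\E\Sigma_r^2}n-\frac{\E\Sigma_r^3}{n^{3/2}}\ge\frac{\E\Sigma_r^2}{2n}.
\]
The last step is valid for all $r$ if $\lambda<1$, for $r^2\le c\sqrt n$ if $\lambda=1$, and for $\lambda^r\le c\sqrt n$ if $\lambda>1$. Monotonicity in $r$ covers the larger radii.
\end{proof}

\subsection{Summary}

We need one more observation. Write $B_k=B_k(G_n,k_0)$, and let $\partial B_k$ be the set of vertices at distance exactly $k$ from $k_0$. Given the vertex process and $B_k$, the pairs inside $\partial B_k$ are still independent edges, and $1-\pi_e\le\e^{-\beta/\bar e}$. Any such edge closes a cycle in $B_{k+1}$. Therefore
\begin{equation}\label{eq:cycle}
\PP(B_{k+1}\text{ is a tree}\mid B_k)\le\exp\Big(-\beta\sum_{e\subseteq\partial B_k}\frac1{\bar e}\Big)\le\exp\bigg(-\frac\beta n\binom{|\partial B_k|}2\bigg).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
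We prove~\eqref{eq:main} together with Parts~(i) and~(ii), and then Part~(iii).

\step{1} The case $p<1$. The triangle inequality in $\mathbb H$ gives $\cE_{r-1}\le(\sum_{u\in\cT_{r-1}}a_u^{-1/2})^2$, and $x^{-1/2}\in L^2(\mu)$. The sum in Lemma~\ref{lem:lower} is at least $(\sum_{u\in\cT_{r-1}}a_u^\alpha)^2/n$. Lemmas~\ref{lem:upper}--\ref{lem:moments} now give
\[
c\psi(n,r)\le\Delta^*_{n,r}\le C\,\E[1\wedge(\cE_{r-1}/n)]\le C\psi(n,r),
\]
which proves~\eqref{eq:main} and Part~(i).

\step{2} The case $p=1$. The sum in Lemma~\ref{lem:lower} is at least $1$ if some label in $\cT_{r-1}$ equals $1$, and at least $\cE_{r-1}/(2n)$ otherwise. With Lemma~\ref{lem:upper}, this proves~\eqref{eq:main}.

In the rest of this step, constants may depend on $r$. By induction, $T^k1(x)\le C(1+\log(1/x))^k$ for $k<r$. By~\eqref{eq:many}, $\cT_{r-1}$ contains a type at most $1/n$ with probability $\cO((\log n)^{r-1}/n)$. Define $Z'_k$ like $Z_k$ after deleting all vertices with such types and their descendants, and set $Z'_{-1}=0$. As in the proof of Lemma~\ref{lem:upper},
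\[
\E\|Z'_k\|^2\le\lambda^2\,\E\|Z'_{k-1}\|^2+\int_{1/n}^1\frac{T^k1(x)}x\,\dd x .
\]
Hence $\E\|Z'_k\|^2=\cO((\log n)^{k+1})$ for $k<r$, and the upper bound in Part~(ii) follows from~\eqref{eq:main}.

For the lower bound, the smallest type among the children of a vertex of type $x$ has density $(\beta/x)\e^{-\beta y/x}\ge\beta\e^{-\beta}/x$ at $y\in(0,x)$. Follow such children for $r-1$ generations. The law of the type reached is at least a constant times the law of a product of $r$ independent uniform variables on $(0,1)$. Since $\cE_{r-1}\ge1/a_u$ for every $u\in\cT_{r-1}$,
\[
\E[1\wedge(\cE_{r-1}/n)]\ge c\int_{1/n}^1\frac{(\log(1/x))^{r-1}}{nx}\,\dd x\ge\frac{c(\log n)^r}n .
\]

\step{3} Unlabelled balls. Let $\chi(k)=1-\exp(-\frac\beta n\binom k2)\in[0,1]$. Since $\cT$ has no cycles,~\eqref{eq:cycle} gives
\[
\Delta_{n,r}\ge\E\chi(|\partial B_{r-1}|)\ge\E\chi(|\partial\cT_{r-1}|)-\Delta_{n,r}.
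\]
Thus $\Delta_{n,r}\ge\frac12\E\chi(|\partial\cT_{r-1}|)$. Taking $r=2$ and using monotonicity, we get $\Delta_{n,r}\ge c/n$ for all $r\ge2$. If $p<1$ and $\lambda>1$, then $|\partial\cT_k|\ge c\lambda^kW_k$. Lemma~\ref{lem:W} then gives $\PP(|\partial\cT_k|\ge2\vee c\lambda^k)\ge c$ for all large $k$, and hence for all $k\ge1$ after decreasing $c$. So $\Delta_{n,r}\ge c\psi(n,r)$ for $r\ge2$. The upper bounds follow from Part~(i).
\end{proof}

\section{The threshold radius: proof of Theorem~\ref{thm:cutoff}}\label{sec:cutoff}

We first determine how fast the energy grows in Dubins' model.

\begin{lemma}\label{lem:energy}
Let $p=1$, $\lambda=4\beta>1$ and $\sigma_k:=\lambda^k(k+1)^{-3/4}$. Then $\E\|Z_k\|\le C\sigma_k$, and there is a constant $c_0>0$ such that $\|Z_k\|/\sigma_k\to c_0W$ in probability.
\end{lemma}

\begin{proof}
We estimate the powers of $K$ and then the fluctuations around them.

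\step{1} The iterated kernel. Let $\kappa_k$ be the kernel of $T^k$, and write $x=\e^{-t}$ and $y=\e^{-t'}$. Then $\kappa_k(x,y)=\lambda^k(xy)^{-1/2}q_k(t,t')$, where $q_k$ is the $k$-th iterate on $[0,\infty)$ of $q_1(t,t')=\frac14\e^{-|t-t'|/2}$. Let
\[
g_\omega(t):=\operatorname{Im}\big[(1+2\ii\omega)\e^{\ii\omega t}\big]=\sin\omega t+2\omega\cos\omega t .
\]
We claim that, for $k\ge1$,
\begin{equation}\label{eq:spectral}
q_k(t,t')=\frac2\pi\int_0^\infty\frac{g_\omega(t)g_\omega(t')}{(1+4\omega^2)^{k+1}}\,\dd\omega .
\end{equation}
For $k=1$, the right-hand side equals
\[
\frac1{2\pi}\int_{\mathbb R}\frac{\e^{\ii\omega(t-t')}}{1+4\omega^2}\,\dd\omega-\frac1{2\pi}\int_{\mathbb R}\frac{\e^{\ii\omega(t+t')}}{(1-2\ii\omega)^2}\,\dd\omega .
\]
The first term is $q_1(t,t')$. The second vanishes, as its integrand has no pole in the upper half-plane. Moreover,
\[
\int_0^\infty q_1(t,t')\e^{\ii\omega t'}\dd t'=\frac{\e^{\ii\omega t}}{1+4\omega^2}-\frac{\e^{-t/2}}{2(1+2\ii\omega)},
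\]
so $q_1$ maps $g_\omega$ to $g_\omega/(1+4\omega^2)$. This proves~\eqref{eq:spectral} by induction.

We have $|g_\omega(t)|\le\omega(2+t)$, and $g_\omega(t)/\omega\to2+t$ as $\omega\to0$. Substitute $\omega=z/\sqrt k$ in~\eqref{eq:spectral} and note that $(1+4z^2/k)^{k+1}\ge(1+2z^2)^2$. It follows that $k^{3/2}q_k(t,t')/((2+t)(2+t'))$ is uniformly bounded and, by dominated convergence, tends to $\frac2\pi\int_0^\infty z^2\e^{-4z^2}\dd z>0$. Now $\beta\langle K^ke_x,K^ke_y\rangle=\kappa_{2k+1}(x,y)$ by~\eqref{eq:K}, and $\phi(x)=x^{-1/2}(2+t)$. Hence, for some $c_0>0$,
\begin{equation}\label{eq:Kk}
\|K^ke_x\|\le C\sigma_k\phi(x)\quad\text{for all }k\ge0,\qquad\text{and}\qquad\frac{\langle K^ke_x,K^ke_y\rangle}{\sigma_k^2}\to c_0^2\phi(x)\phi(y).
\end{equation}

\step{2} The fluctuations. For $l<k$, we have $Z_k-K^{k-l}Z_l=\sum_{j=l+1}^kK^{k-j}(Z_j-KZ_{j-1})$. Apply Lemma~\ref{lem:poisson} to generation $j$, given the earlier ones, with $g(y)=K^{k-j}e_y$. By~\eqref{eq:Kk}, Jensen's inequality and~\eqref{eq:smoment}, the $j$-th term has expected norm at most $C\sigma_{k-j}(\rho\lambda)^j$. Since $\sigma_{k-j}\lambda^j\le(j+1)\sigma_k$,
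\begin{equation}\label{eq:fluct}
\E\|Z_k-K^{k-l}Z_l\|\le C\sigma_k\sum_{j>l}(j+1)\rho^j .
\end{equation}
Taking $l=0$ and using $\int\phi\,\dd\mu<\infty$ gives $\E\|Z_k\|\le C\sigma_k$. For fixed $l$,~\eqref{eq:Kk} shows that $\|K^{k-l}Z_l\|/\sigma_k\to c_0W_l$ almost surely as $k\to\infty$. Letting $l\to\infty$ in~\eqref{eq:fluct} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
If the two labelled balls of radius $k$ agree and $\partial\cT_k=\emptyset$, then the balls of every radius agree. Hence $\sup_r\Delta^*_{n,r}\le\Delta^*_{n,k}+\PP(\partial\cT_k\ne\emptyset)$. Letting $n\to\infty$ and then $k\to\infty$ gives $\limsup_n\sup_r\Delta^*_{n,r}\le\gamma$. It remains to show that $\Delta^*_{n,r}\to0$ below the threshold and that $\liminf_n\Delta_{n,r}\ge\gamma$ above it.

\step{1} The case $p<1$. The first claim follows from Theorem~\ref{thm:main}(i). If $r-r_n\to\infty$, then $\omega_n:=\lambda^r/\sqrt n\to\infty$. Consider the property that the ball of radius $r$ is a tree with at least $\sqrt{\omega_nn}$ vertices at depth $r-1$. In $\cT$, its probability tends to $\gamma$ by Lemma~\ref{lem:W}. In $G_n$, its probability tends to $0$ by~\eqref{eq:cycle}.

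\step{2} The case $p=1$, below the threshold. For a fixed integer $L\ge1$, let $r_\pm=\lfloor r_n\rfloor\pm L$. For large $n$, we have $\sigma_{r_\pm}/\sqrt n\asymp\lambda^{\pm L}$, with constants independent of $L$. By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:below}
\frac1{\sqrt n}\,\E\sum_{k\le r_-}\|Z_k\|\le C\lambda^{-L}.
\end{equation}
Since $1\wedge x\le\sqrt x$, it follows from~\eqref{eq:main} that $\Delta^*_{n,r_-}\le C\lambda^{-L}$. This proves the first claim.

\step{3} The case $p=1$, above the threshold. We show that the ball in $G_n$ contains a cycle with probability close to $\gamma$. For a labelled ball, let $H_k$ be the value of $H$ on the multiset of labels at distance $k$ from the root. We write $P$ and $Q$ for probabilities concerning the balls in $G_n$ and in $\cT$. By~\eqref{eq:theta}, $\cT_{r_+}$ contains a type at most $1/n$ with probability at most $Cn^{-1/2-\tau}\lambda^{(1+\tau)r_+}=o(1)$. So, with probability $1-o(1)$, the tree satisfies
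\begin{equation}\label{eq:discrete}
\frac{\|Z_k\|^2}{2n}\le H_k\le\frac{\|Z_k\|^2}n\qquad\text{for all }k\le r_+ .
\end{equation}

Fix $\eta>0$. Choose $\delta>0$ with $\PP(c_0^2W^2>4\delta)\ge\gamma-\eta$, and $M>1$ with $\e^{-\beta(M-1)/3}\le\eta$. Define two properties of a ball:
\begin{align*}
\cD&:=\Big\{\sum_{k\le r_-}\sqrt{H_k}\le1\text{ and }H_{r_-}\ge\delta\sigma_{r_-}^2/n\Big\},\\
\cD'&:=\cD\cap\{\text{the ball of radius }r_+\text{ is a tree, and }H_k\le M\text{ for all }r_-<k\le r_+\}.
\end{align*}
Take $L$ large in terms of $\eta$, $\delta$ and $M$. By~\eqref{eq:below},~\eqref{eq:discrete} and Lemma~\ref{lem:energy}, $Q(\cD)\ge\gamma-2\eta-o(1)$. The property $\cD$ depends only on the labelled ball of radius $r_-$, so Step~2 gives $P(\cD)\ge\gamma-3\eta-o(1)$.

In the tree, $\cD'$ and~\eqref{eq:discrete} together imply that
\[
\frac{\|Z_{r_-}\|^2}{\sigma_{r_-}^2}\ge\delta\qquad\text{and}\qquad\frac{\|Z_{r_+}\|^2}{\sigma_{r_+}^2}\le\frac{2Mn}{\sigma_{r_+}^2}\le\frac\delta2 .
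\]
Both left-hand sides converge in probability to $c_0^2W^2$, so $Q(\cD')\to0$. By the triangle inequality in $\mathbb H$, every ball $F$ of radius $r_+$ in $G_n$ with the property $\cD'$ is a proper forest with $H_F\le(1+2L\sqrt M)^2$. This bound does not depend on $n$. Summing the upper bound of Proposition~\ref{prop:key}(i) over such $F$, we get $P(\cD')\to0$.

Finally, labels in $G_n$ are distinct. Pairing each vertex of $\partial B_k$ with the smallest one shows that $\sum_{u\in\partial B_k}1/u\le1+\sum_{e\subseteq\partial B_k}1/\bar e$, and hence $H_k\le1+3\sum_{e\subseteq\partial B_k}1/\bar e$. Apply~\eqref{eq:cycle} at the first $k$ with $H_k>M$. It shows that, with probability at most $\eta$, $B_{r_++1}$ is a tree and $H_k>M$ for some $k\le r_+$. Therefore
\[
\Delta_{n,r_++1}\ge\PP(B_{r_++1}\text{ contains a cycle})\ge P(\cD)-P(\cD')-\eta\ge\gamma-4\eta-o(1).
\]
As $\eta$ is arbitrary and $\Delta_{n,r}$ is non-decreasing in $r$, the second claim follows.
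\end{proof}

\section{Almost sure convergence: proof of Theorem~\ref{thm:as}}\label{sec:as}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Let $\bar f_n$ be the average in~\eqref{eq:variance}, and let $b=\E f(B_r(\cT,0))$. Sampling one or two uniform roots shows that $\E\bar f_n\ge b-\Delta^{(1)}_{n,r}$ and $\E\bar f_n^{\,2}\le b^2+\Delta^{(2)}_{n,r}$. Hence $\E(\bar f_n-b)^2\le\Delta^{(2)}_{n,r}+2\Delta^{(1)}_{n,r}$, and~\eqref{eq:variance} follows from Lemma~\ref{lem:upper} and~\eqref{eq:main}.

Now fix $r$ and a function $f$ from marked balls of radius $r$ to $[0,1]$ which is Lipschitz in the marks for the supremum norm. Countably many such functions determine weak convergence. It is thus enough to show that the corresponding average $\bar f_n$ converges almost surely to the mean of $f$ on the tree marked by its types. Rounding the types changes this mean by $o(1)$. By~\eqref{eq:variance}, Theorem~\ref{thm:main} and the Borel--Cantelli lemma, the convergence holds along the squares $n=k^2$.

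To fill the gaps, let $\widehat G_n$ be the union of $G_1,\ldots,G_n$. Almost surely $N_t/t\to2\eps$. Hence there is a finite variable $D$, determined by the vertex process, such that a vertex born at step $t$ uses an edge probability at most $D/t$. Given the vertex process, each degree in $\widehat G_n$ is then a sum of independent Bernoulli variables with total mean at most $D(1+\log n)$. It exceeds $(\log n)^2$ with conditional probability at most $\exp(2D(1+\log n)-(\log n)^2)$. So, almost surely, $\widehat G_n$ has maximum degree at most $(\log n)^2$ for all large $n$.

If $k^2\le n<(k+1)^2$, then $G_{k^2}$ and $G_n$ are induced subgraphs of $\widehat G_n$ whose vertex sets differ in at most $2k$ elements. For large $n$, at most $4k(\log n)^{2r}=o(n)$ vertices lie within distance $r$ of these elements in $\widehat G_n$. Every other vertex of $G_n$ has the same ball in both graphs, and the marks in it change by at most $2/k$. Hence $\bar f_n-\bar f_{k^2}\to0$ almost surely.
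\end{proof}

\section{Conclusion}

We found the order of the total variation error in the marked local limit of the DRGVR at every radius, as well as the threshold radius in the supercritical regime. The following questions are not answered here.
\begin{itemize}
\item In two cases, our matching lower bounds use the labels: for $p<1$ and $\beta=\beta_c$ with growing radius, and for $p=1$. The unlabelled distance may be of smaller order there. In the first case, a heuristic count of cycles suggests that $\Delta_{n,r}\asymp(r^2/n)\wedge n^{-1/3}$.
\item What is the limiting profile of the two distances when $r-r_n$ stays bounded? We expect an expression in terms of the Laplace transform of $W^2$.
\item It would be interesting to know whether a one-sided comparison like Proposition~\ref{prop:key} gives optimal rates for preferential attachment, with or without vertex removal.
\end{itemize}

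\end{document}
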